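\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Exact stability thresholds and optimal position of the piers\\ for a nonlinear multiply hinged beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $u_{tt}+u_{xxxx}+\|u\|_{L^2}^2u=0$ is studied for a hinged beam with any number of intermediate piers, placed anywhere. The energy at which each mode loses its \emph{nonlinear} stability is determined exactly, for all time and with no truncation, together with the amplitude then reached by every other mode. The least of these energies is also the largest energy at which all motions are almost periodic; above it, all motions are asymptotically almost periodic. This threshold is then optimized over the position of the piers. With two piers, the best symmetric design is located and is shown to be beaten by an asymmetric one. With $N$ piers, the optimal threshold is of order $N^7$, while equal spans give at most $N^6$. Exact thresholds for antisymmetric torsion in a degenerate plate follow.
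\end{abstract}

\tableofcontents

\section{Introduction}

The records of the Tacoma Narrows Bridge describe a deck that usually oscillated on one dominant mode, and that could pass from one mode to another \cite{AKW}. A designer would like to know how much energy a mode can carry before it feeds the others, and where the piers should stand to make this energy large. Already after the failure of the Brighton Chain Pier, Russell suggested that supports should be unevenly spaced, see \cite[Section 7.3]{GG}.

Garrione and Gazzola \cite{GG} turned these questions into a mathematical program. They compared four nonlinear beam equations and selected
\begin{equation}\label{beam}
u_{tt}+u_{xxxx}+\|u\|_{L^2}^2\,u=0
\end{equation}
as the closest to real structures. For two symmetric piers, they obtained the \emph{linear} stability of one mode with respect to another from a Hill equation solved in \cite{GaGa}. They explored \emph{nonlinear} stability numerically, with twelve modes and on a finite time interval. Both approaches suggested that the main span should cover about half of the beam. Whether symmetry is an advantage, and what happens with more piers, were left as open problems. Later works treated nonhomogeneous beams \cite{BFG} and beams with a single pier \cite{G}, for which computations favor asymmetry. As far as we know, the nonlinear threshold of the full equation has not been determined, and no optimality theorem is available for it.

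In this paper we carry out this program for \eqref{beam}. Let $\mu_0<\mu_1<\dots$ be the eigenvalues of the linear beam. We show that the dynamics is governed by the number
\begin{equation}\label{EE}
\EE=\min_{j\ge0}E_j,\qquad E_j=\mu_{j+1}(\mu_{j+1}-\mu_j).
\end{equation}
Up to the energy $\EE$, every mode is stable and every solution is almost periodic. At each larger energy both statements fail (Theorems \ref{threshold} and \ref{ap}). We then maximize $\EE$. For two piers we confirm the symmetric optimum found in \cite{GG}, and we prove that it is not the true optimum (Theorem \ref{two}). For $N$ piers we find the exact order of growth of the best threshold (Theorem \ref{many}).

The dynamical results rest on a known fact: \eqref{beam} is an infinite-dimensional version of the integrable system of Garnier \cite{Gar}. Its first integrals were used by Cazenave, Haraux and Weissler \cite{CHW1}. They proved that trajectories are relatively compact when the eigenvalues are separated, and that quasi-periodic solutions are dense near the origin. In \cite{CHW2} they described the case of two modes, including the solutions asymptotic to a periodic one. The link between such systems and Schr\"odinger operators is also classical, see Moser \cite{Mo}. What we add on the dynamical side is the sharp description of \emph{all} finite-energy solutions with infinitely many modes. The design results require a separate spectral analysis.

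The model is described in Section \ref{model}. The results are stated in Sections \ref{dynamics} and \ref{design} and proved in Section \ref{proofs}. Their limits are discussed in Section \ref{final}.

\section{The physical model}\label{model}

The beam occupies $I=(-\pi,\pi)$ and is hinged at its endpoints. It rests on $N\ge1$ piers $x_1<\dots<x_N$, which divide it into spans of lengths $l_0,\dots,l_N$. We set
$$
V=\{u\in H^2\cap H^1_0(I):\ u(x_1)=\dots=u(x_N)=0\},\qquad X=V\times L^2(I).
$$
Let $A$ be the self-adjoint operator in $L^2(I)$ defined by the form $\int_Iu''v''$ on $V$. We denote its eigenvalues by $\mu_j=\lambda_j^4$, $j\ge0$, and its $L^2$-normalized eigenfunctions by $e_j$.

\begin{proposition}\label{spectrum}
For every position of the piers, the eigenvalues are simple and $\inf_j(\lambda_{j+1}-\lambda_j)>0$. Each eigenvalue decreases if one span is lengthened and the others are left unchanged.
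\end{proposition}

Simplicity is classical \cite{GK}; we prove it along with the rest in Section \ref{pfspectrum}. It follows that $E_j\to\infty$, so that the minimum in \eqref{EE} exists and is positive.

We read \eqref{beam} as $\ddot u+Au+\|u\|^2u=0$, where $\|\cdot\|$ is the $L^2$-norm. The nonlinearity is Lipschitz on bounded sets and has a positive potential, so the equation defines a continuous global flow on $X$. Writing $u=\sum q_ke_k$ and $p_k=\dot q_k$, it becomes
\begin{equation}\label{system}
\dot q_k=p_k,\qquad \dot p_k=-(\mu_k+2\sigma)q_k,\qquad \sigma=\tfrac12\|u\|^2 .
\end{equation}
The conserved energy splits among the modes as
$$
E=\frac12\|u_t\|^2+\frac12\|u_{xx}\|^2+\frac14\|u\|^4=\sum_kr_k,\qquad r_k=\frac12\big(p_k^2+(\mu_k+\sigma)q_k^2\big).
$$
The data $(\delta e_j,0)$, with $\delta>0$, generate a periodic solution proportional to $e_j$. We call it the \emph{$j$-th mode of amplitude $\delta$} and denote its orbit by $\Gamma\subset X$. Its energy is $\mu_j\delta^2/2+\delta^4/4$.

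\begin{definition}
The mode is \emph{stable} if for every $\varepsilon>0$ there is $\eta>0$ such that all solutions starting within distance $\eta$ of $\Gamma$ stay within distance $\varepsilon$ of $\Gamma$ for all $t\in\R$. For $k\ne j$, the \emph{amplitude transferred to the $k$-th mode} is
$$
\rho_k=\lim_{\eta\to0}\ \sup\big\{|q_k(t)|:\ t\in\R,\ \operatorname{dist}_X\big((u(0),u_t(0)),\Gamma\big)<\eta\big\}.
$$
\end{definition}

\section{Nonlinear evolution equations: the exact thresholds}\label{dynamics}

\subsection{Stability of the modes}

Our first result, proved in Section \ref{pfthreshold}, tells when a mode loses energy and how much each of the others receives.

\begin{theorem}\label{threshold}
Fix any position of the piers and any $j\ge0$.

$(i)$ The $j$-th mode is stable if and only if its energy is at most $E_j$, that is, $\delta^2\le2(\mu_{j+1}-\mu_j)$.

$(ii)$ One has $\rho_k=0$ for $k<j$, and $\rho_k^2=\max\{0,\ \delta^2-2(\mu_k-\mu_j)\}$ for $k>j$.

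$(iii)$ For every solution with energy $E<E_j$, the residual energy $R=\sum_{k\ne j}r_k$ satisfies
$$
R(t)\le\frac{2}{1-E/E_j}\Big(1+\frac{E}{\mu_0(\mu_j-\mu_{j-1})}\Big)R(0)\qquad\forall t\in\R,
$$
where the last fraction is omitted if $j=0$.
\end{theorem}

The number $E_j$ is the threshold of linear stability computed in \cite[Section 4.4]{GG}. There, linear instability was regarded as evidence for nonlinear instability. We now see that
\begin{center}
{\bf for \eqref{beam}, linear and nonlinear stability are equivalent.}
\end{center}
Item $(ii)$ shows that energy only moves to higher modes, and only to finitely many of them. Item $(iii)$ does not require the residual energy to be small.

\subsection{The behavior of all solutions}

A function with values in a Banach space is \emph{almost periodic} (in the sense of Bohr) if it is a uniform limit on $\R$ of trigonometric polynomials. The next statement is proved in Section \ref{pfap}.

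\begin{theorem}\label{ap}
Fix any position of the piers.

$(i)$ For every solution $u$ of \eqref{beam} there are solutions $u^\pm$, almost periodic in $X$, such that $(u-u^\pm,u_t-u_t^\pm)\to0$ in $X$ as $t\to\pm\infty$.

$(ii)$ All the solutions with energy $E$ are almost periodic if and only if $E\le\EE$.
\end{theorem}

Thus $\EE$ has a meaning that does not refer to any particular mode:
\begin{center}
{\bf $\EE$ is the largest energy at which every motion is almost periodic.}
\end{center}

\subsection{Degenerate plates}

For symmetric piers $\pm a\pi$, the plate with rigid hangers of \cite[Section 5.2]{GG} is governed by
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+u_{xxxx}+(\|u\|^2+\|\vartheta\|^2)u+2\big(\int_Iu\vartheta\big)\vartheta=0\\
\vartheta_{tt}-\vartheta_{xx}+(\|u\|^2+\|\vartheta\|^2)\vartheta+2\big(\int_Iu\vartheta\big)u=0.
\end{cases}
\end{equation}
Here the torsion $\vartheta\in H_0^1(I)$ vanishes at the piers. The class of motions with $u$ even and $\vartheta$ odd is invariant. It contains the torsional mode with a node at midspan, the one singled out in \cite{GG} as the most relevant. The odd torsional eigenvalues are $(n/a)^2$ and $(n/(1-a))^2$, $n\ge1$.

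\begin{corollary}\label{torsion}
Let $\mu$ be an eigenvalue of $A$ with even eigenfunction, and assume that it is not an odd torsional eigenvalue. Let $\mu^+$ be the least even longitudinal or odd torsional eigenvalue above $\mu$. Within the above class, the longitudinal mode of \eqref{plate} with eigenvalue $\mu$ and amplitude $\delta$ is stable if and only if $\delta^2\le2(\mu^+-\mu)$. The amplitude transferred to an odd torsional mode with eigenvalue $\kappa^2>\mu$ is $\max\{0,\delta^2-2(\kappa^2-\mu)\}^{1/2}$.
\end{corollary}

\section{Optimal position of the piers}\label{design}

\subsection{Two piers}

We write $\EE(x_1,x_2)$ to display the position of the piers. The following statement is proved in Section \ref{pftwo}.

\begin{theorem}\label{two}
For symmetric piers,
$$
216.9<\EE(-\tfrac\pi2,\tfrac\pi2)\le\sup_{0<a<1}\EE(-a\pi,a\pi)<219,
$$
and $\EE(-a\pi,a\pi)<216.9$ whenever $|a-\frac12|\ge0.022$. On the other hand,
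$$
\EE(-\tfrac{21}{40}\pi,0)>220,
$$
and $\EE(x_1,x_2)<256$ for all positions.
\end{theorem}

The first part proves the numerical finding of \cite{GG}, now for the nonlinear threshold and with all modes included. The second part settles the question on symmetry raised there:
\begin{center}
{\bf spans in the ratios $19:21:40$ are more stable than every symmetric design.}
\end{center}

\subsection{Many piers}

The gain in Theorem \ref{two} is small. With many piers, uneven spacing changes the order of magnitude of the threshold, as we prove in Section \ref{pfmany}.

\begin{theorem}\label{many}
There is an absolute constant $c>0$ such that, for every $N\ge1$,
$$
cN^7\le\sup_{x_1<\dots<x_N}\EE\le\frac{(N+1)^8}{N}.
$$
If the $N+1$ spans are equal, then $\EE\le(N+1)^6/15$.
\end{theorem}

Equal spans maximize the first eigenvalue, but they crowd the next ones against it. In our designs the piers come in close pairs, each acting almost as a clamp. The long spans are then tuned so that their frequencies avoid each other. Hence
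\begin{center}
{\bf equal spans lose at least a factor of order $N$ in the energy threshold.}
\end{center}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{spectrum}}\label{pfspectrum}

For later use we allow any total length, and each end may be hinged or clamped. An eigenfunction with eigenvalue $\lambda^4$ is of class $C^2$ and solves $u''''=\lambda^4u$ on each span. At every support we record the vector $v=(m,s)=(u''/\lambda^2,\,2u'/\lambda)$. Thus $m=0$ at a hinged end and $s=0$ at a clamped end.

Consider a span of length $l$ and put $\theta=\lambda l$. Since $\sinh\theta\ne\sin\theta$, a solution vanishing at both ends of the span is determined by its left vector $(m_0,s_0)$. If $\sin\theta\neq0$, it is a combination of $\frac{\sinh\lambda x}{\sinh\theta}-\frac{\sin\lambda x}{\sin\theta}$ and its mirror image. This gives the classical relations with the right vector $(m_1,s_1)$:
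\begin{equation}\label{PQ}
s_0=-Pm_0-Qm_1,\quad s_1=Qm_0+Pm_1,\qquad P=\coth\theta-\cot\theta,\quad Q=\frac1{\sin\theta}-\frac1{\sinh\theta}.
\end{equation}
Equivalently, and now for all $\theta>0$, the right vector is obtained from the left one through
$$
T(\theta)=\frac1{\sinh\theta-\sin\theta}\begin{pmatrix}\cos\theta\sinh\theta-\sin\theta\cosh\theta&-\sin\theta\sinh\theta\\ 2(\cos\theta\cosh\theta-1)&\cos\theta\sinh\theta-\sin\theta\cosh\theta\end{pmatrix},\qquad\det T=1 .
$$
Let $v_0$ be the coordinate vector allowed at the left end of the beam, and let $v_{i+1}=T_iv_i$ with $T_i=T(\lambda l_i)$. Then $\lambda^4$ is an eigenvalue exactly when $v_{N+1}$ lies on the axis prescribed at the right end. In particular, the eigenvalues are simple.

Let $\Phi(\lambda)$ be a continuous polar angle of $v_{N+1}$. Since $\det T=1$,
\begin{equation}\label{phase}
\Phi'=|v_{N+1}|^{-2}\sum_il_iw_i,\qquad w_i=\det(T_iv_i,T_i'v_i),\qquad T_i'=T'(\lambda l_i).
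\end{equation}
Differentiating \eqref{PQ} at fixed $v=(m_0,s_0)$, we get
$$
\det(Tv,T'v)=P'(m_0^2+m_1^2)+2Q'm_0m_1 .
$$
Both $P+Q=\tanh\frac\theta2+\tan\frac\theta2$ and $P-Q=\coth\frac\theta2-\cot\frac\theta2$ have positive derivative. So this quadratic form in $v$ is positive definite when $\sin\theta\ne0$. Its determinant $(P'^2-Q'^2)/Q^2$ has a positive limit at each positive multiple of $\pi$, so the form is positive definite there too.

It follows that $\Phi'>0$, and that $\Phi$ increases by exactly $\pi$ between consecutive $\lambda_j$. By implicit differentiation, $\partial\lambda_j/\partial l_i=-\lambda_jw_i/\sum_kl_kw_k<0$.

The operator norms of $T$ and $T^{-1}$ coincide, so \eqref{phase} yields
\begin{equation}\label{upper}
\Phi'\le\sum_il_i\,\|T_i'\|\,\|T_i\|\prod_{k>i}\|T_k\|^2 .
\end{equation}
As $\theta\to\infty$ we have, together with the first derivative,
\begin{equation}\label{URU}
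T(\theta)=U\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}U+O(e^{-\theta}),\qquad U=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
Hence $T,T'$ are bounded for $\theta\ge1$, and $w_i=|Uv_i|^2+O(e^{-\lambda l_i})|v_i|^2$. For each given beam we conclude that
\begin{equation}\label{twosided}
0<\inf_{\lambda\ge1}\Phi'\le\sup_{\lambda\ge1}\Phi'<\infty .
\end{equation}
The upper bound implies $\inf_j(\lambda_{j+1}-\lambda_j)>0$.\qed

\subsection{Proofs of Theorem \ref{threshold} and Corollary \ref{torsion}}\label{pfthreshold}

In this subsection $A$ may be any positive operator with compact inverse for which $\mu_j$ is simple. For $z$ outside its spectrum we set
$$
F=1+\frac12\sum_k\frac{q_k^2}{\mu_k-z},\qquad B=\sum_k\frac{q_kp_k}{\mu_k-z},\qquad G=z+\sigma+\frac12\sum_k\frac{p_k^2}{\mu_k-z}.
$$
By \eqref{system},
\begin{equation}\label{lax}
\dot F=B,\qquad\dot B=2G-2(z+2\sigma)F,\qquad\dot G=-(z+2\sigma)B .
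\end{equation}
Therefore the meromorphic function $\Delta(z)=FG-B^2/4$ does not depend on time. With $J_{kl}=q_kp_l-q_lp_k$, it expands as
\begin{equation}\label{Delta}
\Delta(z)=z+\sum_k\frac{r_k}{\mu_k-z}+\frac18\sum_{k,l}\frac{J_{kl}^2}{(\mu_k-z)(\mu_l-z)} .
\end{equation}
If $\mu_k$ is simple, the coefficient of $(\mu_k-z)^{-1}$ is the first integral of \cite{Gar,CHW1},
\begin{equation}\label{Ik}
I_k=r_k+\frac14\sum_{l\ne k}\frac{J_{kl}^2}{\mu_l-\mu_k}=\frac12\big(\tilde Fp_k^2-\tilde Bq_kp_k+\tilde Gq_k^2\big).
\end{equation}
Here the tilde means that the $k$-th term of the series is dropped and $z=\mu_k$.

\begin{lemma}\label{compact}
Let $y_n\in X$ be states whose energies converge to $E$ and whose functions $\Delta$ converge pointwise to the function $\Delta$ of some state with energy $E$. Then a subsequence of $y_n$ converges strongly to a state with that same $\Delta$. In particular, all trajectories are relatively compact.
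\end{lemma}

\begin{proof}
Take a weakly convergent subsequence. Since the resolvent is compact, $\sigma$, $F$, $B$, $G$ pass to the limit, and so does $\Delta$. By \eqref{Delta}, the energy of any state equals $\lim_{z\to-\infty}|z|(\Delta(z)-z)$. So the weak limit has energy $E$, and the convergence is strong.
\end{proof}

\begin{lemma}\label{decay}
If $\mu_k$ is simple and $I_k=0$, then $q_k(t),p_k(t)\to0$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
We may assume $q_k\not\equiv0$. Since $q_k$ solves a linear equation, $(q_k,p_k)$ never vanishes and the zeros of $q_k$ are isolated. By \eqref{Ik}, the condition $I_k=0$ says that $(q_k,p_k)$ is an eigenvector of
$$
\begin{pmatrix}-\tilde B&2\tilde F\\-2\tilde G&\tilde B\end{pmatrix}.
$$
The corresponding eigenvalue $\omega(t)$ is continuous and bounded. Where $q_k\ne0$, it equals $2\tilde Fp_k/q_k-\tilde B$. The derivative of $\tilde F$ is $\tilde B$, and that of $\tilde B$ is $2\tilde G-2(\mu_k+2\sigma)\tilde F+q_k^2$. Hence
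$$
\dot\omega=-4I_k/q_k^2-q_k^2=-q_k^2 .
$$
So $q_k\in L^2(\R)$. By \eqref{system}, $q_k\in H^2(\R)$, which proves the claim.
\end{proof}

\emph{Proof of $(i)$ and $(ii)$.} Put $z_*=\mu_j+\delta^2/2$. The energy of the mode is $E=z_*(z_*-\mu_j)$, and its function $\Delta$ is
$$
\Delta_0(z)=z+\frac{E}{\mu_j-z},\qquad\text{which is positive on }(0,\mu_j)\cup(z_*,\infty).
$$
Let $\cL$ be the invariant set of the states with $\Delta=\Delta_0$. By Lemma \ref{compact}, solutions starting close to $\Gamma$ stay close to $\cL$ for all time. We claim that, on $\cL$,
\begin{equation}\label{ellipsoid}
q_k=p_k=0\quad\text{if }\mu_k\notin[\mu_j,z_*),\qquad\qquad\sum_{\mu_j\le\mu_k<z_*}\frac{q_k^2}{2(z_*-\mu_k)}\le1 .
\end{equation}

Since $\Delta_0$ has a pole at $\mu_j$, we have $(q_j,p_j)\ne0$ on $\cL$. So $q_j(t)\ne0$ for a dense set of times; fix one of them. On the real axis $F$ is increasing between its poles, and each pole is followed by a zero $\gamma$ that precedes the next pole, if there is one. At such a zero, $\Delta_0(\gamma)\le0$. This is clear if $G$ is regular at $\gamma$. Otherwise $G$ behaves like a positive multiple of $(\gamma-z)^{-1}$, so $FG$ has a negative limit at $\gamma$, and $B$ is regular there.

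Thus $F$ has no zeros in $(0,\mu_j)\cup(z_*,\infty)$. As $\mu_j$ is a pole, all the poles lie in $[\mu_j,z_*)$, and $F(z_*)\ge0$. This is \eqref{ellipsoid} for the $q_k$ at the chosen time. By continuity it holds at all times, and then it holds for the $p_k$ as well.

If $z_*\le\mu_{j+1}$, then \eqref{ellipsoid} gives $\cL=\Gamma$, and the mode is stable. In all cases \eqref{ellipsoid} gives the upper bounds for $\rho_k$ in $(ii)$.

Now let $\mu_j<\mu_k<z_*$. In the invariant plane spanned by $e_j$ and $e_k$, take the data
\begin{equation}\label{homoclinic}
q_j=p_k=0,\qquad q_k^2=2(z_*-\mu_k),\qquad p_j^2=2z_*(\mu_k-\mu_j).
\end{equation}
They have energy $E$ and satisfy $I_k=0$. By Lemma \ref{decay}, applied in this plane, the solution approaches $\Gamma$ as $t\to\pm\infty$. Hence $\rho_k^2\ge2(z_*-\mu_k)=\delta^2-2(\mu_k-\mu_j)>0$, and the mode is unstable.

\smallskip
\emph{Proof of $(iii)$.} By the Cauchy--Schwarz inequality, for all $k\ne l$,
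\begin{equation}\label{CS}
\frac{J_{kl}^2}4\le\frac12\Big(q_l^2+\frac{p_l^2}{\mu_k+\sigma}\Big)r_k=\frac{r_l+(\mu_k-\mu_l)q_l^2/2}{\mu_k+\sigma}\,r_k .
\end{equation}
We apply this with $l=j$ to the conserved quantity
$$
K=E-I_j=\sum_{k\ne j}\Big(r_k-\frac{J_{kj}^2}{4(\mu_k-\mu_j)}\Big).
$$
Note that $r_j\le E$, $q_j^2/2\le\sigma$ and $\sigma\le\sqrt E<\mu_{j+1}$. For $k>j$, the $k$-th term is at most $r_k$ and at least
$$
\frac{1-E/\big(\mu_k(\mu_k-\mu_j)\big)}{1+\sigma/\mu_k}\,r_k\ge\frac12\Big(1-\frac E{E_j}\Big)r_k .
$$
For $k<j$, it lies between $r_k$ and $\big(1+E/(\mu_0(\mu_j-\mu_{j-1}))\big)r_k$. Comparing $K$ at times $0$ and $t$ proves $(iii)$.

\smallskip
\emph{Proof of Corollary \ref{torsion}.} If $u$ is even and $\vartheta$ is odd, then $\int_Iu\vartheta=0$. So \eqref{plate} takes the form \eqref{system} for the pair $(u,\vartheta)$, with the direct sum of the even longitudinal and odd torsional operators. For this sum $\mu$ is simple, and the above proof applies.\qed

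\subsection{Proof of Theorem \ref{ap}}\label{pfap}

We use three known results. Let $Y$ be a bounded continuous real function on $\R$, and let $H=-\frac{d^2}{dt^2}+Y$. For $z$ outside the spectrum of $H$, the Weyl solutions are the solutions of $H\psi=z\psi$ that are square integrable at $+\infty$ and at $-\infty$, respectively. One calls $H$ \emph{reflectionless} on a set if the boundary values from $\operatorname{Im}z>0$ of their logarithmic derivatives are complex conjugate at almost every point of that set.

\begin{itemize}
\item[(a)] (Sodin--Yuditskii \cite{SY}.) Assume that the spectrum $\Sigma$ of $H$ is homogeneous, that is, $|\Sigma\cap(x-h,x+h)|\ge ch$ for some $c>0$, all $x\in\Sigma$ and all $h>0$. Assume also that its bounded gaps have finite total length. If $H$ is reflectionless on $\Sigma$, then $Y$ is almost periodic.
\item[(b)] (Double commutation \cite{GT}.) Let $z_0$ be an isolated eigenvalue of $H$ with real eigenfunction $\psi$, and let $n(t)=\int_{-\infty}^t\psi^2$. Replacing $Y$ by $Y-2(\log n)''$ removes $z_0$ from the spectrum and leaves the rest unchanged. The solutions of $H\varphi=z\varphi$ are transformed into those of the new equation by
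$$
\varphi\mapsto\varphi-\frac{\psi\,(\psi'\varphi-\psi\varphi')}{(z-z_0)\,n}.
$$
\item[(c)] (Bohr, see \cite{JT}.) A complex almost periodic function bounded away from zero has the form $e^{i\nu t+h(t)}$, with $\nu\in\R$ and $h$ almost periodic.
\end{itemize}

\emph{Step 1: the function $\Delta$.} By Proposition \ref{spectrum}, $\mu_{k+1}-\mu_k\to\infty$. Since $\sum J_{kl}^2<\infty$, formulas \eqref{Delta} and \eqref{Ik} give
\begin{equation}\label{partial}
\Delta(z)=z+\sum_k\frac{I_k}{\mu_k-z},\qquad\sum_k|I_k|<\infty .
\end{equation}
Outside the unit discs centered at the $\mu_k$, the function $\Delta-z$ is bounded. For large $k$, Rouch\'e's theorem describes the $k$-th disc. If $I_k=0$, it contains no zero and no pole of $\Delta$. If $I_k\ne0$, it contains one simple pole and one simple real zero, at mutual distance $O(|I_k|/\mu_k)$.

Let $\Sigma$ be the closure of $\{z\in\R:\Delta(z)>0\}$. It is a locally finite union of nondegenerate intervals and is bounded below. Its bounded gaps have summable lengths, and the distance between consecutive gaps tends to infinity. Hence $\Sigma$ is homogeneous.

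\emph{Step 2: a Schr\"odinger operator.} Take $Y=-2\sigma(t)$. By \eqref{lax},
$$
\Delta=\tfrac12F\ddot F-\tfrac14\dot F^2+(z-Y)F^2 .
$$
For large negative $z$ we have $1\le F\le2$ and $\Delta<0$. The last identity then shows that $\sqrt F\exp(\mp\int\sqrt{-\Delta}/F\,dt)$ are the Weyl solutions of $H$. Their logarithmic derivatives and the diagonal of the Green function are therefore
\begin{equation}\label{green}
\frac{B/2\mp\sqrt{-\Delta}}{F},\qquad g(z,t)=\frac{F(z,t)}{2\sqrt{-\Delta(z)}}.
\end{equation}
These formulas extend to $\operatorname{Im}z>0$ by analytic continuation. Away from the $\mu_k$, the boundary values of $g$ are real where $\Delta<0$, and they are imaginary and nonzero where $\Delta>0$.

So $H$ is reflectionless on $\Sigma$, and its spectrum consists of $\Sigma$ and possibly of some isolated eigenvalues. The latter are zeros of $\Delta$ or poles of $F$ lying outside $\Sigma$. By Step 1 there are finitely many of them.

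\emph{Step 3: removal of the eigenvalues.} Apply (b) to one of these eigenvalues. Since $Y$ is bounded, $n(t)\ge\int_{t-1}^t\psi^2\ge c\,(\psi(t)^2+\psi'(t)^2)$. So the new potential is bounded, and its difference with $Y$ tends to zero as $t\to+\infty$. The transformation in (b) has bounded coefficients, which are real for real $z$. It therefore maps Weyl solutions to Weyl solutions and preserves the reflectionless property. After finitely many steps, (a) applies.

We conclude that $Y$ belongs to the closed algebra $\mathcal A\subset C_b(\R)$ of the functions that differ from an almost periodic one by a term vanishing as $t\to+\infty$.

\emph{Step 4: proof of $(i)$.} For large negative $z$, the Neumann series of the resolvent writes $g(z,\cdot)$ as a uniformly convergent sum of multilinear convolutions of $Y$ with integrable kernels. Hence $g(z,\cdot)$ and $F(z,\cdot)$ belong to $\mathcal A$. The map $z\mapsto F(z,\cdot)$ is meromorphic with values in $C_b(\R)$. So all its values and residues lie in $\mathcal A$; that is, $q_k^2\in\mathcal A$.

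If the derivative of an element of $\mathcal A$ is uniformly continuous, it lies in $\mathcal A$. Differentiating $q_k^2$ twice, we obtain $q_kp_k,\,p_k^2\in\mathcal A$, and hence $(q_k+ip_k)^2\in\mathcal A$. If $I_k\ne0$, then $q_k+ip_k$ is bounded away from zero by \eqref{Ik}, and (c) gives $q_k,p_k\in\mathcal A$. If $I_k=0$, the same conclusion follows from Lemma \ref{decay}.

By Lemma \ref{compact}, the Fourier series of $(u,u_t)$ converges in $X$ uniformly in time. So $(u,u_t)$ is the sum of an almost periodic function and of a term vanishing as $t\to+\infty$. The almost periodic part is a pointwise limit of translates of $(u,u_t)$, hence a solution. Reversing time gives $u^-$.

\emph{Step 5: proof of $(ii)$.} Let $E\le\EE$. We show that $I_k>0$ whenever $r_k>0$. For $k=0$ this is clear from \eqref{Ik}. For $k\ge1$, \eqref{Ik} and \eqref{CS} give
$$
I_k\ge\frac{r_k}{\mu_k+\sigma}\Big(\mu_k-\frac{\sum_{l<k}r_l}{\mu_k-\mu_{k-1}}\Big)>0,
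$$
because $\sum_{l<k}r_l<E\le E_{k-1}$.

By \eqref{partial}, $\Delta$ then has positive derivative between its poles. It changes sign at each of its real zeros and at each pole of $F$, so all these points belong to $\Sigma$. Thus $H$ has no isolated eigenvalues, and $Y$ is almost periodic by (a). Step 4 can now be repeated with the algebra of almost periodic functions in place of $\mathcal A$, the modes with $I_k=0$ being identically zero. Hence $u$ is almost periodic.

If $E>\EE$, choose $j$ with $E_j=\EE$. The data \eqref{homoclinic} with $k=j+1$ give a solution with energy $E$. Its component $q_{j+1}$ is nontrivial and tends to zero, so this solution is not almost periodic.\qed

\subsection{Proof of Theorem \ref{two}}\label{pftwo}

We first record two consequences of the min-max principle, valid for all $N$. The space $V$ has codimension $N$ in $H^2\cap H_0^1(I)$. Moreover, dropping the matching of the slopes at the piers decouples the beam into hinged spans. Therefore
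\begin{equation}\label{bracket}
\nu_j\le\lambda_j\le\frac{j+N+1}2,
\end{equation}
where $\nu_0\le\nu_1\le\dots$ lists the numbers $n\pi/l_i$, with $n\ge1$ and $0\le i\le N$. For $N=2$ this gives $\EE<\mu_1^2\le256$. We also use the inequality
\begin{equation}\label{gap}
E_j\ge4\lambda_{j+1}^4\lambda_j^3(\lambda_{j+1}-\lambda_j).
\end{equation}
All the numerical values below are rounded evaluations of explicit elementary functions, or of their roots.

\smallskip
$\bullet$ \emph{The case $a=1/2$.} By \cite[Section 3.3]{GG}, the $\lambda_j$ are the positive even integers and the positive roots of $\tan\lambda\pi=\tanh\lambda\pi$ and $\tan\frac{\lambda\pi}2=\tanh\frac{\lambda\pi}2$. These roots lie within $10^{-3}$ of $n+\frac14$ and $2n+\frac12$, $n\ge1$. In particular $2.44<\mu_0<2.441$ and $\mu_1=16$, so $216.9<E_0<217$. Moreover $E_1>240$, and \eqref{gap} gives $E_j>400$ for $j\ge2$. Hence $\EE=E_0>216.9$.

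\smallskip
$\bullet$ \emph{All symmetric positions.} Put $\tau=|a-\frac12|$. The odd function $\sin2x-2\cos(a\pi)\sin x$ belongs to $V$. So does some nontrivial combination of the even functions $\cos\frac x2$ and $\cos\frac{3x}2$. Testing with these two functions, we get
$$
\mu_1\le\max\Big\{1+\frac{15}{1+4\sin^2\pi\tau},\ \frac{81}{16}\Big\}.
$$
If $\tau\ge0.05$, then $\mu_1<14.67$ and $\EE<\mu_1^2<216$.

If $\tau\le0.05$, then $\sin\pi\tau\ge3.12\tau$ and $4\sin^2\pi\tau\le0.098$, whence $\mu_1\le16-530\tau^2$. Each span is at most $1+2\tau$ times as long as it is for $a=1/2$. By Proposition \ref{spectrum} and scaling,
$$
\mu_0\ge2.44\,(1+2\tau)^{-4}\ge2.44-20\tau .
$$
Consequently
$$
\EE\le(16-530\tau^2)(13.56+20\tau-530\tau^2)\le216.96+320\tau-14900\tau^2 .
$$
The last expression is always below $218.7$, and it is below $216.9$ for $\tau\ge0.022$.

\smallskip
$\bullet$ \emph{The asymmetric design.} Here $(l_0,l_1,l_2)=(0.475\pi,\,0.525\pi,\,\pi)$. From \eqref{bracket},
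$$
3\le\lambda_4\le3.5,\qquad\lambda_5>3.8,\qquad\lambda_6\ge4 .
$$
Write $P_i=P(\lambda l_i)$ and $Q_1=Q(\lambda l_1)$. By \eqref{PQ}, every zero of
$$
D(\lambda)=(P_0+P_1)(P_1+P_2)-Q_1^2
$$
at which $P_0,P_1,P_2$ are finite is one of the $\lambda_j$. We have the following values.
\begin{center}
\begin{tabular}{|c|cc|cc|cc|cc|}
\hline
$\lambda$&1.13&1.14&1.993&1.994&2.23&2.24&2.5&2.8\\ \hline
$D$&$-0.42$&$0.08$&$-3.9$&$11.9$&$0.035$&$-0.72$&$-1.74$&$3.27$\\ \hline
\end{tabular}
\end{center}
The only poles in $(0,3)$ are $1$, $40/21$, $2$, $40/19$, and they lie outside the four intervals of the table. Since $\lambda_4\ge3$, these intervals contain $\lambda_0,\dots,\lambda_3$, in this order. It follows that $E_0>222$, $E_1>220.5$ and $E_2,E_3,E_4>500$.

For $\lambda\ge3.8$ we have $\lambda l_i>5.6$, so that $1/\sinh(\lambda l_i)<0.0074$. The main term in \eqref{URU} and its derivative have norm at most $\|U\|^2<2.62$. The explicit formula for $T$ then gives $\|T_i\|,\|T_i'\|\le2.7$. By \eqref{upper},
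$$
\Phi'\le2.7^2\,\pi\,\big(1+0.525\cdot2.7^2+0.475\cdot2.7^4\big)<220\pi .
$$
So $\lambda_{j+1}-\lambda_j>1/220$ for $j\ge5$, and \eqref{gap} gives $E_j>4\cdot4^4\cdot3.8^3/220>250$. Hence $\EE>220$.\qed

\subsection{Proof of Theorem \ref{many}}\label{pfmany}

\emph{Upper bounds.} By \eqref{bracket},
$$
N\EE\le\sum_{j<N}\mu_N(\mu_{j+1}-\mu_j)<\mu_N^2\le(N+1)^8 .
$$
For equal spans, put $\nu=(N+1)/2$. By \eqref{bracket}, $\mu_0\ge\nu^4$. With $y=x+\pi$, the functions $\sin\nu y$ and $\sin(\nu+\frac12)y+\sin(\nu-\frac12)y$ belong to $V$. They are orthogonal both in $L^2$ and for the bending energy, so $\mu_1\le\nu^4+\frac32\nu^2+\frac1{16}$. Since $\nu\ge1$, we get $\EE\le E_0\le4.01\,\nu^6\le(N+1)^6/15$.

\smallskip
\emph{Lower bound.} We build a long beam span by span and rescale it at the end. For a beam $\cB$, let $S(\cB)$ be the set of its numbers $\lambda_j$. For a discrete set $S=\{\lambda_0<\lambda_1<\dots\}$, put
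$$
\chi(S)=\inf_j\lambda_j^7(\lambda_{j+1}-\lambda_j).
$$
By \eqref{gap}, $\EE\ge4\chi(S(\cB))$. All our spans will have length at most $2$, so all the $\lambda_j$ will be at least $\pi/2$.

The key point is that two beams can be joined by a pair of close piers without creating small gaps at \emph{any} frequency. This does not follow from continuity alone, because the pair stops acting as a clamp at high frequencies.

\begin{lemma}\label{glue}
Let $\cB_1$ be clamped at its right end and $\cB_2$ at its left end, with all spans of length at most $2$. Assume that, for some $c_0>0$,
\begin{equation}\label{dioph}
\operatorname{dist}(\lambda,S(\cB_1))\ge c_0\lambda^{-2}\qquad\forall\lambda\in S(\cB_2).
\end{equation}
Let $\cB_d$ be obtained by replacing these two clamps with two piers joined by a span of length $d$. Then
$$
\liminf_{d\to0}\chi(S(\cB_d))\ge\min\big\{1,\ \chi(S(\cB_1)\cup S(\cB_2))\big\}.
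$$
\end{lemma}

\begin{proof}
The constants $c,C$ below may depend on $\cB_1,\cB_2$, but not on $d$ or $\lambda$. Let $\Phi_1,\Phi_2$ be the angles of Section \ref{pfspectrum} for the two beams, each traversed towards the junction. Put $(m_i,s_i)=(\cos\Phi_i,\sin\Phi_i)$. Then $S(\cB_i)$ is the zero set of $s_i$, and $c\le\Phi_i'\le C$ by \eqref{twosided}.

For $\lambda d<\pi$, apply \eqref{PQ} to the short span. It shows that $S(\cB_d)$ is the zero set of
$$
f=(s_1+Pm_1)(s_2+Pm_2)-Q^2m_1m_2,\qquad P=P(\lambda d),\quad Q=Q(\lambda d).
$$
For $\lambda d\le1$ we have $P,Q=O(\lambda d)$, and their $\lambda$-derivatives are $O(d)$. Let $\lambda<\lambda'$ be consecutive points of $S(\cB_d)$. We distinguish three ranges, in terms of a large number $\Lambda$ independent of $d$.

\smallskip
\emph{Case $\Lambda\le\lambda\le d^{-1/4}$.} Here $\lambda d\le\lambda^{-3}$. Suppose that $\lambda'-\lambda\le\lambda^{-7}$. By Rolle's theorem, there is an intermediate point where $f'=0$. At this point $|f|\le C\lambda^{-7}$, since $|f'|\le C$ on $[\lambda,\lambda']$. These two facts give
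$$
|s_1s_2|\le C\lambda^{-3}(|s_1|+|s_2|)+C\lambda^{-6},\qquad|\Phi_1'm_1s_2+\Phi_2'm_2s_1|\le C\lambda^{-3}.
$$
By the first inequality, one of the $s_i$ is $O(\lambda^{-3})$. By the second, so is the other. Hence both $S(\cB_1)$ and $S(\cB_2)$ have a point within $C\lambda^{-3}$ of $\lambda$. This contradicts \eqref{dioph} if $\Lambda$ is large enough. We fix such a $\Lambda$; then $\lambda^7(\lambda'-\lambda)\ge1$ in this range.

\smallskip
\emph{Case $\lambda\ge d^{-1/4}$.} For $\theta\le1$, the formula for $T$ gives $\|T(\theta)\|\le C/\theta$ and $\|T'(\theta)\|\le C/\theta^2$. By \eqref{upper}, the angle of $\cB_d$ satisfies
$$
\Phi'\le C\max\{1,(\lambda d)^{-2}\}\le C\lambda^6\qquad\text{on }[\lambda,\lambda'].
$$
So $\lambda^7(\lambda'-\lambda)\ge c\lambda\ge1$ when $d$ is small.

\smallskip
\emph{Case $\lambda\le\Lambda$.} As $d\to0$, we have $f\to s_1s_2$ in $C^1$ on compact intervals. By \eqref{dioph}, the zeros of $s_1s_2$ are simple. So the finitely many points of $S(\cB_d)$ involved in this range converge to the corresponding points of $S(\cB_1)\cup S(\cB_2)$.
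\end{proof}

The case $N=1$ follows from Proposition \ref{spectrum}. Otherwise, write $N=2(n-1)$ or $N=2(n-1)+1$, with $n\ge2$. Start from a beam with one or two spans of length $1$, respectively, hinged on the left and clamped on the right. For both these beams $\chi$ is at least an absolute constant $\chi_0>0$, by \eqref{twosided}. We apply Lemma \ref{glue} $n-1$ times, with $d\le1$.

At each step, $\cB_1$ is the beam built so far and $\cB_2$ is a single span of length $l\in[1,2]$. The right end of $\cB_2$ is clamped, except at the last step, where it is hinged. In either case $S(\cB_2)=\{\kappa_k/l\}_{k\ge1}$, where the $\kappa_k$ are the positive roots of $\cos\kappa\cosh\kappa=1$ or of $\tan\kappa=\tanh\kappa$. They satisfy $3k\le\kappa_k\le5k$ and $\kappa_{k+1}-\kappa_k\ge3$. We claim that $l$ can be chosen so that
\begin{equation}\label{greedy}
\operatorname{dist}\big(\kappa_k/l,\,S(\cB_1)\big)\ge\frac1{30\,nk^2}\qquad\forall k\ge1 .
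\end{equation}

The beam $\cB_1$ has length at most $3n$. By comparison with a hinged beam without piers, $S(\cB_1)$ has at most $6nk$ points in $[0,6k]$. Only these points can violate \eqref{greedy} for a given $k$. Since $|\partial_l(\kappa_k/l)|\ge3k/4$, the excluded values of $l$ have measure at most
$$
\sum_{k\ge1}6nk\cdot\frac2{30nk^2}\cdot\frac4{3k}=\frac8{15}\cdot\frac{\pi^2}6<1 .
$$
This proves the claim, and \eqref{dioph} follows from it.

Consider now consecutive points $\lambda<\lambda'$ of $S(\cB_1)\cup S(\cB_2)$, not both in $S(\cB_1)$. If $\lambda'-\lambda>1/2$, then $\lambda^7(\lambda'-\lambda)>1$. Otherwise, one of the two points is some $\kappa_k/l$ and the other lies in $S(\cB_1)$. Then $\lambda\ge k$, and \eqref{greedy} gives $\lambda^7(\lambda'-\lambda)\ge1/(30n)$. Therefore
$$
\chi\big(S(\cB_1)\cup S(\cB_2)\big)\ge\min\Big\{\chi(S(\cB_1)),\ \frac1{30n}\Big\}.
$$

By Lemma \ref{glue}, we can choose $d$ at each step so that the loss in $\chi$ is as small as we wish. We end with a hinged beam having $N$ piers, length at least $n$, and $\chi\ge\frac12\min\{\chi_0,1/(30n)\}$. Rescaling it to length $2\pi$ multiplies $\chi$ by at least $(n/2\pi)^8$. Since $n\ge N/2$, we obtain $\EE\ge cN^7$.\qed

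\section{Final comments and perspectives}\label{final}

\subsection{Conclusions}

For \eqref{beam}, the threshold sought in \cite{GG} can be defined with no cutoff on the number of modes, no time horizon and no tolerance parameter. It is given by \eqref{EE}, and it separates almost periodic motion from the loss of stability of a mode. The design problem thereby becomes a question on spectral gaps. Its answer supports Russell's suggestion: with two piers the most stable beam is asymmetric, and with many piers equal spans are far from optimal.

\subsection{Some open questions}

$\bullet$ We have not located the global optimum for two piers. Theorem \ref{two} places its value between $220$ and $256$.

$\bullet$ The constants in Theorem \ref{many} are not sharp, and our designs use extremely close piers. Is the order $N^7$ still attained if all spans must have comparable lengths? Can it be attained by symmetric designs?

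$\bullet$ Corollary \ref{torsion} proves stability only within a symmetry class, although the instability it detects holds for the full system \eqref{plate}. Perturbations with $\int_Iu\vartheta\ne0$ are not covered by our first integrals.

$\bullet$ The dynamical theorems use the exact form of the nonlinearity. It remains to be understood on which time scales their conclusions survive extensible hangers, damping and wind.

\end{document}
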